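\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{A Uniformly Convergent Series for All Massive Tree Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At imaginary time, a de Sitter diagram is a superposition of decaying plane waves. We show that their exponent lies between fixed multiples of one simple function of the integration variables. The whole diagram then reduces to a single Laplace frequency in a compact interval, with a kernel whose moments are elementary. This gives one explicit series for any tree with $L$ massive scalar exchanges, whatever its topology and masses. It converges in the entire physical domain, with geometric ratio at most $(\sqrt{3L+1}-1)/(\sqrt{3L+1}+1)$, and we prove error bounds that remain valid in folded and arbitrarily squeezed configurations. Earlier series for general trees converge only in restricted regions. For the single exchange our ratio is $1/3$ everywhere, whereas that of the known Laplace-space series tends to one for hierarchical energies. The construction also applies to loop integrands, with a ratio that depends on the momenta.
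\end{abstract}

\maketitle

\paragraph*{\bf Introduction.}
Particles with masses near the Hubble scale leave characteristic signals in primordial correlators~\cite{Chen:2009zp,Arkani-Hamed:2015bza}. Searching for them requires predictions at all momenta, from folded shapes to the squeezed ones where the signal is cleanest. The single exchange is well understood~\cite{Arkani-Hamed:2018kmz}. Recently, Belrhali, Poisson and Renaux-Petel resolved massive modes into plane waves by a Laplace transform, and obtained for this diagram one series that covers the whole kinematic domain~\cite{Belrhali:letter,Belrhali:long}. Its convergence slows down when the energies are hierarchical, and they left open whether comparably efficient series exist for more complicated diagrams.

We answer this question for all trees, starting from a consequence of momentum conservation. At imaginary time, every vertex of a tree is exponentially damped at a rate no smaller than the sum of the energies that meet there, whatever happens in the rest of the diagram. These local energies therefore fix the exponent of the plane waves up to a bounded factor. We treat the hierarchies between them exactly and expand only in this factor.

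This has three consequences. Every diagram is an integral over one Laplace frequency in a compact interval, Eq.~\eqref{eq:compact}. It equals a single series, Eq.~\eqref{eq:master}, whose terms are finite sums of elementary functions of the energies, given by the rules \eqref{eq:rules}. Finally, for trees the convergence is uniform, Eq.~\eqref{eq:uniform}: the order needed for a given accuracy does not grow in any soft or folded limit.

Multivariate hypergeometric series are known for arbitrary massive trees~\cite{Xianyu:2023ytd,Liu:2024str,Xianyu:2025,Grafe:2026}, but they converge in restricted regions and must be continued elsewhere. Series reaching all physical shapes were recently found for the triple-exchange bispectrum~\cite{Chen:2026triple,Aoki:2026triple,McCune:2026}, using its special structure as one vertex with three dressed legs. General trees can be evaluated numerically, from convergent Mellin-Barnes integrals~\cite{McCune:2026} or from differential equations~\cite{MadStree}. To our knowledge, no series covering the physical domain of an arbitrary tree was known. We take the plane-wave viewpoint from~\cite{Belrhali:letter}, and the continuation to imaginary time from~\cite{Sleight:2020obc,Sleight:2021plv,DiPietro:2021sjt}. Comparing a sum with its largest term is the idea behind the Hepp bound and tropical integration of Feynman integrals~\cite{Panzer:2019yxl,Borinsky:2020rqs}. Uniform expansions of individual special functions have been obtained by expanding a bounded factor of an integrand~\cite{Lopez:2018}. In this \textit{Letter}, we find such a comparison for in-in diagrams, compute the resulting expansion to all orders, and bound its remainder.

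\paragraph*{\bf Diagrams from plane waves.}
Consider a connected diagram with $V$ vertices and $L\geq1$ internal lines, none of which joins a vertex to itself. A line $e$ carries a momentum of modulus $s_e>0$ and a scalar of index $\nu_e=\sqrt{9/4-m_e^2/H^2}$, which is real for a light field and equal to $i\mu_e$ for a heavy one. Its Bunch-Davies mode function is $H\pi^{-1/2}(-\tau)^{3/2}K_{\nu}(is\tau)$, up to a phase. A vertex $v$ receives the external energy $E_v\geq0$, with $\sum_vE_v>0$. Without couplings and normalisations, the Schwinger-Keldysh rules~\cite{Chen:2017ryl} give
\begin{equation}\label{eq:def}
\begin{aligned}
\F=\sum_{\{a_v=\pm\}}\int_{-\infty}^0&\prod_v(-ia_v)\,\d\tau_v\,(-\tau_v)^{p_v-1}e^{ia_vE_v\tau_v}\\
&\times\prod_eK_{\nu_e}(is_e\tau_e)\,K_{\nu_e}(-is_e\tau_e')\,.
\end{aligned}
\end{equation}
Here $\tau_e$ is the time of the end of $e$ that comes last along the closed time path, and $\tau'_e$ that of the other end. For a loop diagram, $\F$ is the integrand at fixed loop momenta.

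A polynomial vertex with $C_v$ conformally coupled legs and $M_v$ internal lines has $p_v=C_v+\frac32M_v-3$. We keep $p_v$ arbitrary and complex, which accommodates massless external legs and power-law or oscillating couplings, and we set $P=\sum_vp_v$. We label the $2L$ line ends by $h$, and write $h\in v$ when $h$ is attached to $v$. An end inherits the quantities $s_h,\nu_h$ of its line and those of its vertex. We assume
\begin{equation}\label{eq:IR}
\Re p_v>\sum_{h\in v}|\Re\nu_h|\qquad\text{for all }v\,,
\end{equation}
so that each term of \eqref{eq:def} converges at late times. For heavy fields this is just $\Re p_v>0$. We lift this condition at the end.

The vacuum prescription places the times on the rays $-\tau_v=e^{-ia_v\vartheta}t_v$, with $t_v>0$ and $\vartheta\to0^+$. For $0<\vartheta\leq\pi/2$, the integrand is bounded by powers times $e^{-\E_0\sin\vartheta}$, where
\begin{equation}
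\E_0=\sum_vE_vt_v+\sum_es_e\,|t_e-t'_e|\,.
\end{equation}
This exceeds a positive multiple of the largest $t_v$, see \eqref{eq:lower} below. Lines between opposite branches factorise, so Cauchy's theorem can be applied to the overall scale of the times on each branch separately. The integral is thus independent of $\vartheta$, and we set $\vartheta=\pi/2$.

Call the end of a line with the larger $t$ early, and the other one late. After the rotation, each end contributes $K_{\nu_h}(e^{i\pi\epsilon_h}s_ht_h)$. An early end has $\epsilon_h=0$, and the late end of a line joining $v$ and $v'$ has $\epsilon_h=-(a_v+a_{v'})/2$. For $z>0$, the three cases $\epsilon=0,\pm1$ share one representation,
\begin{equation}\label{eq:waves}
K_\nu(e^{i\pi\epsilon}z)=\int_{i\pi\epsilon}^{\infty}\d u\,\cosh[\nu(u-i\pi\epsilon)]\,e^{-z\cosh u}\,,
\end{equation}
where the path runs straight from $i\pi\epsilon$ to $0$ and then along the real axis. For $\epsilon=0$ this is Eq.~10.32.9 of~\cite{DLMF}. The other cases follow by rotating $z\to e^{i\pi\epsilon}z$ while moving the endpoint to $\infty-i\pi\epsilon$, and then shifting $u$. The Laplace frequency $\lambda=\cosh u$ is real along the path. It covers $[1,\infty)$ if $\epsilon=0$, and $[-1,\infty)$ otherwise. The diagram becomes $\F=\int\d\M\,e^{-\E}$, with
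\begin{equation}\label{eq:measure}
\begin{aligned}
\E&=\sum_vE_vt_v+\sum_hs_ht_h\lambda_h\,,\\
\d\M&=\prod_v(-ia_v)\,e^{-i\pi a_vp_v/2}\,t_v^{p_v-1}\d t_v\\
&\quad\times\prod_h\cosh[\nu_h(u_h-i\pi\epsilon_h)]\,\d u_h\,,
\end{aligned}
\end{equation}
where $\int\d\M$ includes the sum over branches.

\paragraph*{\bf A compact Laplace space.}
For a non-empty set $S$ of vertices, let $\mathsf E(S)$ be the sum of its external energies and of the $s_e$ of the lines with exactly one end in $S$. Define
\begin{equation}\label{eq:eta}
w_v=E_v+\sum_{h\in v}s_h\,,\qquad \eta=\min_{S}\,\min_{v\in S}\frac{\mathsf E(S)}{w_v}\,.
\end{equation}
Connectedness gives $\eta>0$, and $S=\{v\}$ gives $\eta\leq1$.

For a tree at physical kinematics, where $E_v$ is the sum of the moduli of the external momenta at $v$, one has exactly $\eta=1$. To see this, take $v\in S$ and a line $e$ at $v$. If $e$ leaves $S$, then $s_e$ is itself a term of $\mathsf E(S)$. Otherwise, $e$ leads to a connected component $S_e$ of $S\setminus\{v\}$. Momentum conservation and the triangle inequality bound $s_e$ by the external energies of $S_e$ plus the momenta of the other lines leaving $S_e$, and in a tree all these lines leave $S$. Different lines $e$ use different terms of $\mathsf E(S)$, and none uses $E_v$. Hence $\mathsf E(S)\geq w_v$.

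We now set $\zeta_h=s_ht_h/2$ and compare $\E$ with
\begin{equation}
T=\max_{v,h}\big\{w_vt_v\,,\ \zeta_he^{\Re u_h}\big\}\,.
\end{equation}
The key inequality, valid on the whole integration domain of any diagram, is
\begin{equation}\label{eq:sandwich}
\eta\,T\leq\E\leq\kappa\,T\,,\qquad\kappa=V+2L\,.
\end{equation}
The upper bound follows from $\lambda_h\leq1+\frac12e^{\Re u_h}$, which gives $\E\leq\sum_vw_vt_v+\sum_h\zeta_he^{\Re u_h}$.

For the lower bound, let $S_t$ be the set of vertices with $t_v>t$. A line has exactly one end in $S_t$ when $t$ lies between its two times. Therefore, with $\mathsf E(\emptyset)=0$,
\begin{equation}\label{eq:lower}
\E_0=\int_0^\infty\d t\;\mathsf E(S_t)\geq\eta\,w_vt_v\quad\text{for all }v\,,
\end{equation}
since $v\in S_t$ for $t<t_v$. Early ends have $\lambda_h\geq1$ and late ends have $\lambda_h\geq-1$, so $\E\geq\E_0$. If $u_h$ is imaginary, then $\zeta_he^{\Re u_h}\leq w_ht_h$ and nothing more is needed. If $u_h$ is real, we retain its contribution and use $w_h\geq s_h$ and $\eta\leq1$:
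\begin{equation}
\E\geq\E_0+s_ht_h(\lambda_h-1)\geq\eta\,s_ht_h\lambda_h\geq\eta\,\zeta_he^{u_h}\,.
\end{equation}
This proves \eqref{eq:sandwich}.

The region $T\leq1$ is simple. Each time obeys $t_v\leq1/w_v$, so that $\zeta_h\leq1/2$, and each path stops at $u_h=-\ln\zeta_h$. On this path,
\begin{equation}\label{eq:cosh}
\big|e^{\pm\nu(u-i\pi\epsilon)}\big|\leq e^{\pi|\epsilon\,\Im\nu|}\,\zeta^{-|\Re\nu|}\,.
\end{equation}
It follows that $\int_{T\leq1}|\d\M|$ is at most
\begin{equation}\label{eq:B}
\begin{aligned}
B={}&2^V\prod_ee^{\pi|\Im\nu_e|}\prod_v\Big[e^{\frac\pi2|\Im p_v|}\int_0^{1/w_v}\!\d t_v\,t_v^{\Re p_v-1}\\
&\qquad\times\prod_{h\in v}\zeta_h^{-|\Re\nu_h|}(\pi-\ln\zeta_h)\Big]\,,
\end{aligned}
\end{equation}
a product of elementary integrals which is finite by \eqref{eq:IR}.

Under a common rescaling of the times at fixed $u_h$, both $\E$ and $T$ have degree one, $\d\M$ has degree $P$, and the paths are unchanged. Using $r=T$ as a radial coordinate gives $\d\M=r^{P-1}\d r\,\d\hat\M$, with $\hat\M$ a measure on the surface $T=1$. Let $\rho$ be the image of $\hat\M$ under $\omega=\E/T$. By \eqref{eq:sandwich} and \eqref{eq:B}, it is a complex measure on $[\eta,\kappa]$ with $\int|\d\rho|\leq B\,\Re P$. For any bounded function $\psi$,
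\begin{equation}\label{eq:polar}
\int_{T\leq R}\!\d\M\,\psi(\E)=\int_\eta^\kappa\!\d\rho(\omega)\int_0^R\!\d r\,r^{P-1}\psi(r\omega)\,.
\end{equation}
Take $\psi(\E)=e^{-\E}$ and $R\to\infty$. The integrals converge absolutely because $\eta>0$, which also justifies the insertion of \eqref{eq:waves}. We obtain
\begin{equation}\label{eq:compact}
\F=\Gamma(P)\int_\eta^\kappa\d\rho(\omega)\,\omega^{-P}\,.
\end{equation}
The $2L$ unbounded Laplace frequencies have been replaced by a single bounded one. For a tree, its range is $[1,3L+1]$ at every physical configuration.

\paragraph*{\bf Master series.}
We expand $\omega^{-P}$ in polynomials adapted to this interval. Set
\begin{equation}\label{eq:q}
q=\frac{\sqrt\kappa-\sqrt\eta}{\sqrt\kappa+\sqrt\eta}\,,\qquad c=\frac{(\sqrt\kappa+\sqrt\eta)^2}{4}\,,
\end{equation}
so that $\omega=c\,(1-2q\cos\theta+q^2)$ covers $[\eta,\kappa]$ as $\theta$ runs over $[0,\pi]$. Define $g_n(\omega)$ by
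\begin{equation}\label{eq:gen}
\big[c(1-z)(1-q^2z)+z\,\omega\big]^{-P}=\sum_{n\geq0}g_n(\omega)\,z^n\,.
\end{equation}
The bracket equals $c(1-qze^{i\theta})(1-qze^{-i\theta})$, so $g_n$ is the Gegenbauer polynomial $c^{-P}q^nC_n^{(P)}(\cos\theta)$. Expanding the two factors and using $|(P)_j|\leq(|P|)_j$ gives
\begin{equation}\label{eq:gbound}
|g_n(\omega)|\leq c^{-\Re P}\,\frac{(2|P|)_n}{n!}\,q^n\qquad\text{on }[\eta,\kappa]\,.
\end{equation}
At $z=1$, the series \eqref{eq:gen} therefore converges uniformly to $\omega^{-P}$, and it can be integrated term by term in \eqref{eq:compact}.

Only the moments of $\rho$ are needed. They are generated by the same diagram, cut off at $T=1$:
\begin{equation}\label{eq:Phi}
\Phi(x)=\int_{T\leq1}\d\M\,e^{-x\E}=\sum_{m\geq0}\Phi_m\,x^m\,.
\end{equation}
Indeed, \eqref{eq:polar} gives $\int\d\rho\,(-\omega)^m=m!\,(P+m)\,\Phi_m$. Expanding the left side of \eqref{eq:gen} first in $z\omega$ and then in $z$, we find that $f_n=\Gamma(P)\int\d\rho\,g_n$ is a finite combination of the $\Phi_m$. The result is
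\begin{equation}\label{eq:master}
\begin{gathered}
\F=\sum_{n=0}^\infty f_n\,,\\
f_n=\sum_{m=0}^n\frac{\Gamma(P+m+1)}{c^{P+m}}\,b_{n-m}(P+m)\,\Phi_m\,,\\
b_k(\beta)=\sum_{j=0}^k\frac{(\beta)_j\,(\beta)_{k-j}}{j!\,(k-j)!}\,q^{2j}\,.
\end{gathered}
\end{equation}
By \eqref{eq:gbound}, the partial sum $\F_N=\sum_{n\leq N}f_n$ obeys
\begin{equation}\label{eq:error}
|\F-\F_N|\leq\frac{B\,|\Gamma(P)|\,\Re P}{c^{\Re P}}\sum_{n>N}\frac{(2|P|)_n}{n!}\,q^n\,.
\end{equation}
This holds for any diagram and all energies allowed in \eqref{eq:def}. For a physical tree, $\eta=1$ and $V=L+1$, so
\begin{equation}\label{eq:qtree}
q=\frac{\sqrt{3L+1}-1}{\sqrt{3L+1}+1}\,.
\end{equation}

\paragraph*{\bf Diagrammatic rules.}
It remains to compute $\Phi_m$. In \eqref{eq:Phi}, each line end contributes the truncated mode function
\begin{equation}\label{eq:Kcut}
\K=\int_{i\pi\epsilon}^{-\ln\zeta}\d u\,\cosh[\nu(u-i\pi\epsilon)]\,e^{-x\zeta(e^u+e^{-u})}\,.
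\end{equation}
Take $\nu$ non-integer for now. Write the hyperbolic cosine as $\frac12\sum_{\sigma=\pm}e^{-\sigma\nu(u-i\pi\epsilon)}$, and expand the last factor as $\sum_{j,l}(-x\zeta)^{j+l}e^{(j-l)u}/(j!\,l!)$. The lower limit of integration produces terms proportional to $(-1)^{\epsilon(j-l)}/(j-l-\sigma\nu)$, which cancel in pairs under $(j,l,\sigma)\to(l,j,-\sigma)$. The upper limit leaves
\begin{equation}\label{eq:Kseries}
\K=\frac12\sum_{\sigma=\pm}\sum_{j,l\geq0}\frac{(-x)^{j+l}}{j!\,l!}\,\frac{e^{i\pi\epsilon\sigma\nu}\,\zeta^{2l+\sigma\nu}}{j-l-\sigma\nu}\,.
\end{equation}

The branch indices now appear only in phases. Since $\epsilon=-(a_v+a_{v'})/2$ at a late end, these phases factorise over vertices. At fixed time ordering, the sum over $a_v$ gives
\begin{equation}
\begin{gathered}
\sum_{a_v=\pm}(-ia_v)\,e^{-i\pi a_v\phi_v/2}=-2\sin\frac{\pi\phi_v}{2}\,,\\
\phi_v=p_v+\sum_{e\ni v}\sigma_e^{\rm late}\,\nu_e\,,
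\end{gathered}
\end{equation}
where $\sigma_e^{\rm late}$ is the sign at the late end of $e$. These are the sine factors familiar from the relation between de Sitter and anti-de Sitter diagrams~\cite{Sleight:2021plv}.

After expanding $e^{-xE_vt_v}$ to order $d_v$, the integrand is the monomial $\prod_vt_v^{\alpha_v-1}$, with
\begin{equation}
\alpha_v=p_v+d_v+\sum_{h\in v}(2l_h+\sigma_h\nu_h)\,,
\end{equation}
and $\Re\alpha_v>0$ by \eqref{eq:IR}. For a given ordering, label the vertices so that $t_1>\dots>t_V$. The constraints $t_k\leq1/w_k$ are then equivalent to $t_k\leq1/W_k$, where $W_k=\max(w_1,\dots,w_k)$. We integrate over $t_1,t_2,\dots$ in turn. Because $W_k$ is non-decreasing, every step has the form
\begin{equation}\label{eq:step}
\int_{t_{k+1}}^{1/W_k}\d t\,t^{A-1}=\frac{W_k^{-A}-t_{k+1}^A}{A}\,,\qquad t_{V+1}=0\,.
\end{equation}
The first term closes a block of consecutive vertices, and the second passes its exponent on to the next vertex. With $A_{ik}=\alpha_i+\dots+\alpha_k$, the time integral is thus
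\begin{equation}\label{eq:J}
J=\sum_{\text{partitions}}\ \prod_{[i,k]}\frac{(-1)^{k-i}\,W_k^{-A_{ik}}}{A_{ii}\,A_{i,i+1}\cdots A_{ik}}\,,
\end{equation}
summed over the $2^{V-1}$ partitions of $(1,\dots,V)$ into consecutive blocks $[i,k]$.

The rules can now be stated. Order the vertices in time. Give each vertex an integer $d_v\geq0$, and each line end a sign $\sigma_h$ and two integers $j_h,l_h\geq0$, such that all the integers add up to $m$. Then
\begin{widetext}
\begin{equation}\label{eq:rules}
\Phi_m=(-1)^m\sum_{\text{orderings}}\ \sum_{\{\sigma_h\}}\ \sum_{|d|+|j|+|l|=m}J\ \prod_v\frac{-2\sin(\pi\phi_v/2)\,E_v^{d_v}}{d_v!}\ \prod_h\frac{(s_h/2)^{2l_h+\sigma_h\nu_h}}{2\,j_h!\,l_h!\,(j_h-l_h-\sigma_h\nu_h)}\,.
\end{equation}
\end{widetext}
All sums are finite, and vertices without external legs need no special treatment. The integral \eqref{eq:Kcut} is entire in $\nu$, so the poles at integer $\nu_e$ cancel in \eqref{eq:rules} and these masses are obtained as limits.

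The maxima $W_k$ make each $f_n$ continuous and piecewise analytic in the energies. If analytic terms are preferred, one can use $W_k=w_1+\dots+w_k$ instead, replacing $w_kt_k$ by $W_kt_k$ in $T$. This increases $T$ by a factor of at most $V$, so the derivation holds with $\eta$ replaced by $\eta/V$.

\paragraph*{\bf Uniform convergence.}
The prefactor $B$ in \eqref{eq:error} consists of logarithms of energy ratios multiplying
\begin{equation}
\N=\prod_vw_v^{-\Re p_v}\prod_h\Big(\frac{w_h}{s_h}\Big)^{|\Re\nu_h|}\,,
\end{equation}
which is the power counting of the diagram with all its lines factorised. The logarithms can be removed. For a tree satisfying \eqref{eq:IR}, with all $\nu_e\neq0$, we prove that
\begin{equation}\label{eq:uniform}
|\F-\F_N|\leq C\,(1+N)^{\gamma}\,q^N\,\N
\end{equation}
at every physical configuration, with $\gamma=4L+6+2|P|$ and $q$ given by \eqref{eq:qtree}. In this section, $C$ denotes constants that depend only on the graph, the $\nu_e$ and the $p_v$.

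First take $x=i\xi$ with $\xi$ real, so that the last factor in \eqref{eq:Kcut} is a phase. Integrate by parts once, using the primitive $\nu^{-1}\sinh[\nu(u-i\pi\epsilon)]$ and the bound \eqref{eq:cosh}. The total variation of $2\zeta\cosh u$ along the path is at most $(1+\zeta)^2\leq9/4$. Hence $|\K|\leq C(1+|\xi|)\zeta^{-|\Re\nu|}$, and the time integrals give
\begin{equation}\label{eq:Phibound}
|\Phi(i\xi)|\leq C\,(1+|\xi|)^{2L}\,\N\,.
\end{equation}

Next, continue $g_n$ beyond each endpoint of $[1,\kappa]$ by its Taylor polynomial of degree $2L+3$ there. Multiply the result by a fixed smooth function of compact support that equals one on $[1,\kappa]$, and call the product $\tilde g_n$. Markov's inequality~\cite{Borwein} states that a polynomial $g$ of degree at most $n$ obeys $\max|g'|\leq(2n^2/\ell)\max|g|$ on an interval of length $\ell$. Together with \eqref{eq:gbound}, it bounds $\tilde g_n$ and its first $2L+3$ derivatives by $C(1+n)^\gamma q^n$. The function $\psi=(P+\omega\partial_\omega)\tilde g_n$ can therefore be written as $\int\d\xi\,\hat\psi(\xi)e^{-i\xi\omega}$, with
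\begin{equation}\label{eq:psihat}
|\hat\psi(\xi)|\leq C\,(1+n)^\gamma q^n\,(1+|\xi|)^{-2L-2}\,.
\end{equation}
Since $r^{P-1}\psi(r\omega)=\partial_r[r^P\tilde g_n(r\omega)]$, Eq.~\eqref{eq:polar} with $R=1$ gives
\begin{equation}
\int\d\rho\,g_n=\int_{T\leq1}\d\M\,\psi(\E)=\int\d\xi\,\hat\psi(\xi)\,\Phi(i\xi)\,.
\end{equation}
Inserting \eqref{eq:Phibound} and \eqref{eq:psihat} yields $|f_n|\leq C(1+n)^\gamma q^n\N$. The sum over $n>N$ proves \eqref{eq:uniform}.

The sums in \eqref{eq:rules} need not be enumerated. For a fixed ordering and fixed signs, each vertex supplies a power of $t$ times a polynomial in $(x,t)$, of degrees at most $(N,2N)$ when truncated at order $x^N$. The steps \eqref{eq:step} produce at most $V$ terms of this form, and multiplying two of them costs $O(N^4)$ operations. For a given tree and given masses, an error $\delta\times\N$ is thus reached with $O(\ln^4(1/\delta))$ arithmetic operations, independently of the kinematics. The graph affects only the prefactor of this estimate, which includes a factor $V!\,4^L$.

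\paragraph*{\bf Massive exchanges.}
The single exchange of~\cite{Belrhali:letter} has $p_1=p_2=1/2$ and $\nu=i\mu$, with $\mu>0$. In the notation of that paper, $\F=\pi s\,\Re(\tilde\F_{+-}-\tilde\F_{++})$. Here $P=1$, $\kappa=4$, $c=9/4$ and $q=1/3$, so
\begin{widetext}
\begin{equation}\label{eq:single}
\begin{aligned}
\F&=\sum_{n=0}^\infty\sum_{m=0}^n(m+1)!\,\Big(\frac49\Big)^{m+1}b_{n-m}(m+1)\,\Phi_m\,,\\
\Phi_m&=\frac{(-1)^m}{2}\sum_{\sigma_1,\sigma_2}(1+i\sigma_2\sinh\pi\mu)\sum_{|d|+|j|+|l|=m}\Big[\frac{w_1^{-\alpha_1}W^{-\alpha_2}}{\alpha_1\alpha_2}-\frac{W^{-\alpha_1-\alpha_2}}{\alpha_1(\alpha_1+\alpha_2)}\Big]\\
&\qquad\times\prod_{v=1,2}\frac{E_v^{d_v}\,(s/2)^{2l_v+i\sigma_v\mu}}{d_v!\,j_v!\,l_v!\,(j_v-l_v-i\sigma_v\mu)}+(E_1\leftrightarrow E_2)\,,
\end{aligned}
\end{equation}
\end{widetext}
with $w_v=E_v+s$, $W=\max(w_1,w_2)$ and $\alpha_v=\frac12+d_v+2l_v+i\sigma_v\mu$. The oscillating powers $(s/w_v)^{\pm i\mu}$ are present from the first term on. Evaluating \eqref{eq:B} and \eqref{eq:error} gives, for all $E_{1,2}\geq s$,
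\begin{equation}
|\F-\F_N|\leq\frac{16\,e^{\pi\mu}}{\sqrt{w_1w_2}}\,\frac{2N+5}{3^{N+2}}\prod_{v=1,2}\Big(\pi+2+\ln\frac{2w_v}{s}\Big)\,.
\end{equation}
The scale $\N=(w_1w_2)^{-1/2}$ is also that of the collider signal for $s\ll E_{1,2}$. By \eqref{eq:uniform}, at fixed mass, one truncation order therefore resolves the oscillations arbitrarily deep into this limit.

The series of~\cite{Belrhali:letter} is an expansion in $\max(E_1,E_2)/(s+E_1+E_2)$. In the physical domain this ratio is at least $1/3$, with equality only at $E_1=E_2=s$, and it tends to one as $E_2/E_1\to0$. The series \eqref{eq:single} attains everywhere the best value of that ratio, and its terms contain no hypergeometric function.

More lines change only the constants. Every double exchange has $q\simeq0.45$, every triple exchange $q\simeq0.52$, and every tree with five lines $q=3/5$, with independent masses on all lines. A quadratic mixing with the inflaton is a vertex with $E_v=s_e$ and $p_v=1/2$, on the folded boundary of the physical domain, where $\eta$ is still one. Multiple-exchange bispectra at weak mixing are thus included, together with all higher-point trees.

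\paragraph*{\bf Generality.}
Sound speeds only affect $\eta$. If each energy is a momentum times a speed between $c_{\min}$ and $c_{\max}$, comparison with unit speeds gives $\eta\geq c_{\min}/c_{\max}$ for any tree. Using this value in \eqref{eq:q}, the ratio and the bound \eqref{eq:uniform} remain independent of the momenta. Loop integrands obey \eqref{eq:master} and \eqref{eq:error} with the $\eta$ of \eqref{eq:eta}, which becomes small when the loop momenta are much harder than the external ones. Other spatial dimensions merely shift $p_v$ and $\nu_e$. Wavefunction coefficients are covered because their late ends carry $i\pi I_\nu(z)=e^{-i\pi\nu}K_\nu(z)-K_\nu(e^{i\pi}z)$, a combination of two cases of \eqref{eq:waves}.

When \eqref{eq:IR} fails, as it does for sufficiently light fields, the diagram is defined by analytic continuation in the $p_v$. The same series computes this continuation, with the same ratio. To prove it, fix the energies and take the $\nu_e$ non-integer. Let
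\begin{equation}
\begin{gathered}
\Pi=\frac{1}{\Gamma(P+1)}\prod_{S,\{\sigma_h\}}\frac{1}{\Gamma(A_S^\sigma)}\,,\\
A_S^\sigma=\sum_{v\in S}\Big(p_v+\sum_{h\in v}\sigma_h\nu_h\Big)\,,
\end{gathered}
\end{equation}
where the product runs over non-empty vertex sets and sign choices. Each denominator in a term of \eqref{eq:J} is $A_S^\sigma+k$, for a different $S$ and an integer $k\geq0$. The function $1/[\Gamma(A)(A+k)]$ is entire, and bounded on compact sets uniformly in $k$. Hence $\Pi f_n$ is entire in the $p_v$.

The integer powers of $E_v$ and $s_h$ in \eqref{eq:rules} are compensated by those of $W_k\geq w_v$. The multinomial theorem then bounds $\Pi\,\Gamma(P+1)\Phi_m$ by a constant times $(V+4L)^m/m!$, on any compact set of the $p_v$. Using $c\geq1$ and $(\beta)_k/k!\leq2^{\beta+k}$ for $\beta\geq0$ in \eqref{eq:master}, we find $|\Pi f_n|\leq C'\Lambda^n$ on that set. The constant $C'$ depends on the set, but $\Lambda=8(V+4L)$ does not.

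Now shift all $p_v\to p_v+z$, and choose a disc $|z-z_0|\leq1$ on which \eqref{eq:IR} holds. Let $M_n(r)$ be the maximum of $|\Pi f_n|$ on $|z-z_0|\leq r$. By \eqref{eq:gbound}, $\limsup M_n(1)^{1/n}\leq q$. For $1<r<R$, Hadamard's three-circles theorem gives $M_n(r)\leq M_n(1)^{1-y}M_n(R)^{y}$ with $y=\ln r/\ln R$, so
\begin{equation}
\limsup_{n\to\infty}M_n(r)^{1/n}\leq q^{1-y}\Lambda^{y}\xrightarrow[R\to\infty]{}q\,.
\end{equation}
Thus $\sum_n\Pi f_n$ converges on all compact sets of $z$, with ratio at most $q$, to the entire continuation of $\Pi\F$. This establishes \eqref{eq:master} wherever $\Pi\neq0$. The zeros of $\Pi$ are isolated in $z$, and there Cauchy's formula gives each Laurent coefficient of $\F$ as the sum of those of the $f_n$. This argument controls the ratio at each configuration, but does not extend the uniform prefactor of \eqref{eq:uniform}.

\paragraph*{\bf Discussion.}
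The restricted convergence of known series for massive trees is not a property of the correlators themselves. Energy hierarchies can be absorbed into the cutoffs $t_v\leq1/w_v$, where they generate only elementary powers. Momentum conservation confines what remains to a fixed interval, whose length sets a convergence ratio common to all trees with the same number of lines. The single series of~\cite{Belrhali:letter} thus has a counterpart for every scalar tree, and one that does not slow down in soft limits.

Several limitations remain. The ratio is independent of the masses but the prefactor is not: our explicit bound contains $e^{\pi\mu}$ per heavy line, so it requires an order growing linearly with $\mu$. The finite sums in \eqref{eq:master} alternate, so the working precision must increase with $N$. Our results are analytic, and we make no claim about running times against existing codes. Chemical potentials and strong mixing change the mode functions and are not covered. For loops we have expanded the integrand only, and since $q\to1$ at large loop momentum, the momentum integral needs a separate treatment of that region. Finding a function $T$ that also tracks hard lines would be the natural next step.

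\end{document}
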